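\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Laplacian LDP via convexity]{A convexity proof of the large deviation
principle for the Laplacian norm of inhomogeneous Erd\H{o}s-R\'enyi random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_N$ be the largest Laplacian eigenvalue of a dense inhomogeneous
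Erd\H{o}s-R\'enyi random graph on $N$ vertices. Hazra, den Hollander and Markering
proved that $\lambda_N/N$ obeys a downward large deviation principle (LDP) with rate
$\binom{N}{2}$ and an upward LDP with rate $N$. We give short and elementary proofs of
both results. The Laplacian norm is a convex function of the edge weights, and this
allows one application of Jensen's inequality to take the place of the LDP for the
empirical graphon. No regularity lemma and no compactness argument is needed. We also
show that, above the typical value, the upward LDP does not require the reference
graphon to be non-negative definite.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

Section~\ref{ss:background} recalls earlier work. Sections~\ref{ss:model}
and~\ref{ss:operators} introduce the random graph and the Laplacian operator. The
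downward LDP is stated in Section~\ref{ss:down} and the upward LDP in
Section~\ref{ss:up}. Section~\ref{ss:discussion} compares the proofs with the original
ones and records where the ingredients come from.

\subsection{Background}\label{ss:background}

Chatterjee and Varadhan \cite{CV} used Szemer\'edi's regularity lemma to obtain an LDP
for the empirical graphon of the dense Erd\H{o}s-R\'enyi random graph. Their theorem was
carried over to inhomogeneous graphs by Dhara and Sen \cite{DS} and by Markering
\cite{M}. By contraction it yields an LDP for the largest adjacency eigenvalue, whose
rate function was studied in \cite{CHHS}.

The largest Laplacian eigenvalue is not continuous in the cut-metric, because a single
vertex of high degree can change it. Its large deviations were determined by Hazra, den
Hollander and Markering \cite{HHM}. For the downward LDP, they get the upper bound from
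the graphon LDP and a semi-continuity property of the Laplacian norm. They get the lower
bound from a change of measure, carried out for continuous graphons and then extended to
block graphons and to general graphons. For the upward LDP they combine the
G\"artner-Ellis theorem with the graphon LDP. We are not aware of another proof of
either result.

The starting point of this note is that the downward event is a \emph{convex} constraint
on the adjacency matrix. For convex events there is an entropy bound with no error term,
which goes back to Csisz\'ar \cite{Cs}. Cook and Dembo \cite{CD} used such a bound for
the lower tails of Schatten norms of the adjacency matrix of the homogeneous
Erd\H{o}s-R\'enyi random graph. We apply it to the Laplacian, and find that the resulting
finite-dimensional variational problem can be compared directly, for each $N$, with the
variational problem for graphons.

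\subsection{Inhomogeneous Erd\H{o}s-R\'enyi random graphs}\label{ss:model}

\subsubsection{Graphons}

A graphon is a symmetric measurable map $h\colon[0,1]^2\to[0,1]$, and $\W$ is the set of
all graphons. Given $N$, split $[0,1]$ into the intervals
$B_i=[\frac{i-1}{N},\frac{i}{N})$, $1\le i\le N$, with the point $1$ added to $B_N$. The
sets $B_i\times B_j$ are called blocks. Let $\cQ_N$ be the set of symmetric $N\times N$
matrices with entries in $[0,1]$ and zero diagonal. For $q\in\cQ_N$, write $h^q$ for the
graphon that equals $q_{ij}$ on $B_i\times B_j$.

\subsubsection{The random graph}

Fix a reference graphon $r\in\W$, and graphons $r_N$ that take values in $(0,1)$ and are
constant on blocks. Define $p=p^{(N)}\in\cQ_N$ by letting $p_{ij}$, $i\ne j$, be the
value of $r_N$ on $B_i\times B_j$. For $q\in\cQ_N$, let $\PP_q$ be the law of the
adjacency matrix $A$ of the random graph in which the edges $\{i,j\}$ are present
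independently with probabilities $q_{ij}$. The law of interest is $\PP_p$. The basic
assumption is
\begin{equation}\label{A}
\begin{gathered}
\log r,\ \log(1-r)\in L^1([0,1]^2),\\
\delta_N:=\|\log r_N-\log r\|_1+\|\log(1-r_N)-\log(1-r)\|_1\to0.
\end{gathered}
\end{equation}
This is part of the basic assumptions in \cite[Section 1.2]{HHM}.

\subsubsection{Entropy}

For $a\in[0,1]$, $b\in(0,1)$ and $h\in\W$, put
\[
\cR(a\mid b)=a\log\tfrac ab+(1-a)\log\tfrac{1-a}{1-b},\qquad
I_r(h)=\int_{[0,1]^2}\dd x\,\dd y\,\cR\big(h(x,y)\mid r(x,y)\big),
\]
with $0\log0=0$. The function $\cR$ is non-negative and convex in $a$, and
\begin{equation}\label{Rdiff}
|\cR(a\mid b)-\cR(a\mid b')|\le|\log b-\log b'|+|\log(1-b)-\log(1-b')|.
\end{equation}
Hence, under \eqref{A}, $I_r$ is finite and convex, and
\begin{equation}\label{Idiff}
|I_{r_N}(h)-I_r(h)|\le\delta_N\qquad\forall\,h\in\W.
\end{equation}

\subsection{Graphon operators}\label{ss:operators}

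For a symmetric matrix $q$ with zero diagonal, let $d_i(q)=\sum_jq_{ij}$, let $D(q)$ be
the diagonal matrix with entries $d_i(q)$, and let $L(q)=D(q)-q$. The map $q\mapsto L(q)$
is linear. For $h\in\W$, let $d_h(x)=\int_{[0,1]}\dd y\,h(x,y)$, and define bounded
self-adjoint operators on the real space $L^2([0,1])$ by
\[
(\cT_hu)(x)=\int_{[0,1]}\dd y\,h(x,y)u(y),\qquad \cL_hu=d_hu-\cT_hu.
\]
By symmetry,
\begin{equation}\label{form}
\langle u,\cL_hu\rangle=\tfrac12\int_{[0,1]^2}\dd x\,\dd y\,h(x,y)\,[u(x)-u(y)]^2 .
\end{equation}
So $\cL_h$ is non-negative definite, and its operator norm $\|\cL_h\|$ is the supremum of
\eqref{form} over $\|u\|_2=1$. Likewise, for $q\in\cQ_N$ the form
$\langle u,L(q)u\rangle=\sum_{i<j}q_{ij}(u_i-u_j)^2$ is non-negative, so the spectral
norm $\|L(q)\|$ is the largest eigenvalue of $L(q)$. We set
\[
\lambda_N=\|L(A)\|,\qquad C_r=\|\cL_r\|.
\]

\begin{proposition}{\bf[Matrices versus graphons]}\label{prop}\mbox{}\\
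{\rm(i)} If $q\in\cQ_N$, then $\|\cL_{h^q}\|=\|L(q)\|/N$.\\
{\rm(ii)} If $h\in\W$, and $q\in\cQ_N$ has entries $q_{ij}=N^2\int_{B_i\times B_j}h$ for
$i\ne j$, then $\|L(q)\|/N\le\|\cL_h\|$.
\end{proposition}

The proof is in Section~\ref{ss:proofprop}.

\subsection{Main theorem: downward large deviations}\label{ss:down}

The following is the downward LDP of \cite[Section 1.4]{HHM}.

\begin{theorem}{\bf[Downward LDP]}\label{thm:down}
Assume \eqref{A}. Then, for every $\beta\in[0,C_r]$,
\begin{equation}\label{down}
\lim_{N\to\infty}\binom N2^{-1}\log\PP_p(\lambda_N/N\le\beta)=-\psi_r(\beta),
\qquad\text{where}\quad
\psi_r(\beta)=\inf_{\substack{h\in\W\\ \|\cL_h\|\le\beta}}I_r(h).
\end{equation}
\end{theorem}

In \cite{HHM} the rate function is also written as an infimum over unlabelled graphons.
For a measure-preserving bijection $\phi$ of $[0,1]$, let
$h^\phi(x,y)=h(\phi(x),\phi(y))$. Let
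$d_\square(h,g)=\sup_{S,T}|\int_{S\times T}(h-g)|$, and let $\widetilde h$ be the class
of all $g\in\W$ with $\inf_\phi d_\square(h,g^\phi)=0$. The rate function of the graphon
LDP is $J_r(\widetilde h)=\inf_\phi I_r(h^\phi)$, with $h$ any member of the class. The
second formula reads
\begin{equation}\label{quotient}
\psi_r(\beta)=\inf\big\{J_r(\widetilde h)\colon\|\cL_{\widetilde h}\|\le\beta\big\}.
\end{equation}
It plays no role in the proof of \eqref{down}. Both \eqref{down} and \eqref{quotient} are
proved in Section~\ref{s:down}.

\subsection{Main theorem: upward large deviations}\label{ss:up}

Here we need the stronger assumption
\begin{equation}\label{B}
\eta\le r\le1-\eta\ \text{ for some }\eta>0,\qquad
r_N\to r\ \text{ everywhere and in }L^\infty([0,1]^2).
\end{equation}
For $x\in[0,1]$ and $\beta\in(0,1)$, let
\[
\widehat r_\beta(x,y)=\frac{\ee^{\theta}r(x,y)}{\ee^{\theta}r(x,y)+1-r(x,y)},
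\]
where $\theta=\theta(x,\beta)$ is the unique real number for which
$\int_{[0,1]}\dd y\,\widehat r_\beta(x,y)=\beta$. Let $\widehat r_1\equiv1$, and put
\[
\widehat\psi_r(\beta)=\inf_{x\in[0,1]}\int_{[0,1]}\dd y\,
\cR\big(\widehat r_\beta(x,y)\mid r(x,y)\big).
\]

\begin{theorem}{\bf[Upward LDP]}\label{thm:up}
Assume \eqref{B}. Then, for every $\beta\in(C_r,1]$,
\[
\lim_{N\to\infty}N^{-1}\log\PP_p(\lambda_N/N\ge\beta)=-\widehat\psi_r(\beta).
\]
If $\cT_r$ is non-negative definite, then this also holds for $\beta=C_r$.
\end{theorem}

This contains the upward LDP of \cite[Section 1.5]{HHM}, where non-negative definiteness
is assumed for all $\beta\in[C_r,1]$. The proof is in Section~\ref{s:up}.

\subsection{Discussion}\label{ss:discussion}
\mbox{}

\medskip\noindent{\bf 1.}
The proof of Theorem~\ref{thm:down} consists of two averaging steps. For the upper bound
we average $A$ over the rare event, which produces a graphon that satisfies the
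constraint in \eqref{down}. For the lower bound we average such a graphon over blocks,
which produces edge probabilities. By convexity, neither step increases the Laplacian
norm or the entropy. Since only these inequalities are needed, we never have to show that
the averages converge. This is what removes both the graphon LDP and the three-stage
approximation from the proof in \cite{HHM}.

\medskip\noindent{\bf 2.}
The tools in Section~\ref{s:tools} are known, and we prove them in full, taking for
granted only the inequalities of Jensen and Hoeffding. Lemma~\ref{lem:entropy}(i) is a
form of the bound in \cite{Cs}, and appears for homogeneous graphs in
\cite[Section 1.4]{CD}. Kozma and Samotij \cite{KS} use the entropy of the conditioned
law for lower tails of subgraph counts. Lemma~\ref{lem:entropy}(ii) is the usual change
of measure. Inequality \eqref{cut} is a version of a result of Nikiforov \cite{N}.
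Formula \eqref{form}, the comparison of a graphon with its block averages, and the device
of shrinking $h$ to $(1-t)h$ all occur in \cite{HHM}, as does
Proposition~\ref{prop}(i) for adjacency matrices.

\medskip\noindent{\bf 3.}
As in \cite{HHM}, Theorem~\ref{thm:up} is proved by reduction to the largest degree. The
reduction there rests on non-negative definiteness. We use Lemma~\ref{lem:degree}
instead, which holds for every graph. The degree itself is then handled by the same
entropy lemma as the downward LDP.

\medskip\noindent{\bf 4.}
The convexity of the rate functions is left open in \cite[Section 1.6]{HHM}. For $\psi_r$
it follows from the same observation as above: both $I_r$ and $h\mapsto\|\cL_h\|$ are
convex, so the infimum in \eqref{down} is convex in $\beta$. The further theorems in
\cite{HHM} on the shape and the scaling of the rate functions are not revisited here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
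\section{Proof of Proposition~\ref{prop} and two lemmas}\label{s:tools}

Section~\ref{ss:proofprop} proves Proposition~\ref{prop}.
Sections~\ref{ss:entropy}--\ref{ss:conc} contain the two probabilistic estimates on which
both theorems are based.

\subsection{Proof of Proposition~\ref{prop}}\label{ss:proofprop}

\begin{proof}
Let $V\subset L^2([0,1])$ be the space of functions that are constant on each $B_i$.

(i) On $V$ the operator $\cL_{h^q}$ acts as the matrix $L(q)/N$. On $V^\perp$ the
operator $\cT_{h^q}$ vanishes, so $\cL_{h^q}$ acts as multiplication by $d_i(q)/N$ on
$B_i$. Both spaces are invariant, and $d_i(q)=L(q)_{ii}\le\|L(q)\|$. The claim follows.

(ii) For $u\in V$, the function $[u(x)-u(y)]^2$ is constant on blocks and is zero on the
diagonal blocks. By \eqref{form},
$\langle u,\cL_{h^q}u\rangle=\langle u,\cL_hu\rangle\le\|\cL_h\|\,\|u\|_2^2$. Take the
supremum over unit vectors $u\in V$.
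\end{proof}

\subsection{Entropy bounds}\label{ss:entropy}

In this subsection $K$ is any finite set. For $q\in[0,1]^K$, write $\PP_q$ for the
product of the Bernoulli laws with means $q_e$, $e\in K$. For $p\in(0,1)^K$, the relative
entropy of $\PP_q$ with respect to $\PP_p$ is
$H(q\mid p)=\sum_{e\in K}\cR(q_e\mid p_e)$.

\begin{lemma}\label{lem:entropy}
Let $p\in(0,1)^K$, and let $E\subset\{0,1\}^K$ be non-empty.\\
{\rm(i)} Some $q$ in the convex hull of $E$ satisfies $\log\PP_p(E)\le-H(q\mid p)$.\\
{\rm(ii)} Every $q\in[0,1]^K$ with $\PP_q(E)>0$ satisfies
$\log\PP_p(E)\ge-[H(q\mid p)+\log2]/\PP_q(E)$.
\end{lemma}

\begin{proof}
(i) Let $\nu=\PP_p(\,\cdot\mid E)$, and let $q=\sum_{a\in E}\nu(a)\,a$. If
$q_e\in\{0,1\}$, then $a_e=q_e$ for all $a\in E$. Hence
\[
\ell(a)=\log\frac{\PP_q(a)}{\PP_p(a)}
=\sum_{e\in K}\Big[a_e\log\frac{q_e}{p_e}+(1-a_e)\log\frac{1-q_e}{1-p_e}\Big]
\]
is finite on $E$. Its mean under $\nu$ is $H(q\mid p)$. By Jensen's inequality,
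\[
1\ge\PP_q(E)=\PP_p(E)\sum_{a\in E}\nu(a)\,\ee^{\ell(a)}\ge\PP_p(E)\,\ee^{H(q\mid p)}.
\]

(ii) Jensen's inequality for $t\mapsto t\log t$, applied on $E$ and on its complement,
gives
\[
H(q\mid p)\ge\PP_q(E)\log\frac{\PP_q(E)}{\PP_p(E)}
+\PP_q(E^c)\log\frac{\PP_q(E^c)}{\PP_p(E^c)}
\ge-\PP_q(E)\log\PP_p(E)-\log2.\qedhere
\]
\end{proof}

\subsection{Concentration}\label{ss:conc}

Hoeffding's inequality \cite{H} states that if $Y_1,\dots,Y_m$ are independent and
centred, and each takes values in an interval of length $c$, then
$\PP(\sum_kY_k\ge z)\le\exp(-2z^2/(mc^2))$ for $z>0$.

\begin{lemma}\label{lem:conc}
For all $q\in\cQ_N$ and $\eps>0$,
\begin{align}
\PP_q\big(\|A-q\|\ge\eps N\big)&\le4^N\ee^{-\eps^4N^2},\label{concA}\\
\PP_q\big(\|L(A)-L(q)\|\ge2\eps N\big)&\le4^N\ee^{-\eps^4N^2}+2N\ee^{-2\eps^2N}.
\label{concL}
\end{align}
\end{lemma}

\begin{proof}
Let $X=A-q$. Choose an eigenvector $u$ of $X$ with eigenvalue $\pm\|X\|$ and
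$\|u\|_\infty=1$. Since $|X_{ij}|\le1$, we have $\|X\|=\|Xu\|_\infty\le\|u\|_1$. Therefore
\begin{equation}\label{cut}
\|X\|^2\le\|X\|\,\|u\|_1=\|Xu\|_1\le\max_{s,t\in\{-1,1\}^N}\langle s,Xt\rangle,
\end{equation}
because a linear function on $[-1,1]^N$ attains its maximum at a corner. For fixed $s,t$,
the terms of $\langle s,Xt\rangle=\sum_{i<j}X_{ij}(s_it_j+s_jt_i)$ are independent and
centred, and each lies in an interval of length $2$. So
$\PP_q(\langle s,Xt\rangle\ge\eps^2N^2)\le\ee^{-\eps^4N^2}$, and a union bound gives
\eqref{concA}. Similarly, $\PP_q(|d_i(X)|\ge\eps N)\le2\ee^{-2\eps^2N}$ for each $i$.
Since $\|L(X)\|\le\max_i|d_i(X)|+\|X\|$, we get \eqref{concL}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the downward LDP}\label{s:down}

Sections~\ref{ss:downupper}--\ref{ss:downlower} prove Theorem~\ref{thm:down}, and
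Section~\ref{ss:quotient} verifies \eqref{quotient}. Let $E=\{\lambda_N\le\beta N\}$,
which contains the empty graph. We use Lemma~\ref{lem:entropy} with $K$ the set of pairs
of vertices.

\subsection{Upper bound}\label{ss:downupper}

Take $q$ from Lemma~\ref{lem:entropy}(i). It is a convex combination of matrices $a$ with
$\|L(a)\|\le\beta N$, so $\|L(q)\|\le\beta N$. By Proposition~\ref{prop}(i),
$\|\cL_{h^q}\|\le\beta$, and hence $I_r(h^q)\ge\psi_r(\beta)$. Let $\Delta_N$ be the union
of the diagonal blocks, on which $h^q=0$. By \eqref{Idiff} and \eqref{A},
\[
-\frac2{N^2}\log\PP_p(E)\ge\frac2{N^2}H(q\mid p)
=I_{r_N}(h^q)-\int_{\Delta_N}|\log(1-r_N)|
\ge\psi_r(\beta)-2\delta_N-\int_{\Delta_N}|\log(1-r)|.
\]
The last integral tends to $0$, because $\Delta_N$ has measure $1/N$. This proves the
upper bound in \eqref{down}.

\subsection{Lower bound}\label{ss:downlower}

Fix $h\in\W$ with $\|\cL_h\|\le\beta$, and fix $t\in(0,1)$. Let $q\in\cQ_N$ consist of the
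averages of $(1-t)h$ over the off-diagonal blocks. By Proposition~\ref{prop}(ii),
$\|L(q)\|\le(1-t)\beta N$. It follows that $\PP_q(E)\to1$. Indeed, for $\beta>0$ this is
\eqref{concL} with $\eps=t\beta/2$, while for $\beta=0$ we have $q=0$ and $\PP_q(E)=1$.
By Jensen's inequality on each block, \eqref{Idiff} and the convexity of $I_r$,
\[
\frac2{N^2}H(q\mid p)\le I_{r_N}\big((1-t)h\big)\le(1-t)I_r(h)+tI_r(0)+\delta_N .
\]
Lemma~\ref{lem:entropy}(ii) now gives
\[
\liminf_{N\to\infty}\frac2{N^2}\log\PP_p(E)\ge-(1-t)I_r(h)-tI_r(0).
\]
Let $t\downarrow0$ and optimise over $h$. This completes the proof of
Theorem~\ref{thm:down}.\qed

\subsection{Unlabelled graphons}\label{ss:quotient}

If $u$ takes finitely many values, then \eqref{form} is a finite linear combination of
integrals $\int_{S\times T}h$, and so is $d_\square$-continuous in $h$. Such $u$ are dense
in $L^2([0,1])$, so $h\mapsto\|\cL_h\|$ is lower semi-continuous. It is also invariant
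under $h\mapsto h^\phi$. Of two graphons in the same class, each is a limit of
relabellings of the other. Hence $\|\cL_h\|$ depends only on $\widetilde h$, and the
constraint in \eqref{quotient} makes sense. Whenever $\|\cL_h\|\le\beta$ we have
$\psi_r(\beta)\le\inf_\phi I_r(h^\phi)\le I_r(h)$. Taking the infimum over such $h$ gives
\eqref{quotient}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the upward LDP}\label{s:up}

Section~\ref{ss:variational} puts $\widehat\psi_r$ in variational form, and
Section~\ref{ss:degree} compares $\lambda_N$ with the largest degree.
Sections~\ref{ss:upupper}--\ref{ss:uplower} then repeat the argument of
Section~\ref{s:down} for a single row of $A$.

\subsection{The rate function}\label{ss:variational}

For $x\in[0,1]$, measurable $g\colon[0,1]\to[0,1]$ and $\beta\in[0,1]$, put
\[
F_x(g)=\int_{[0,1]}\dd y\,\cR\big(g(y)\mid r(x,y)\big),\qquad
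\Phi(\beta)=\inf\Big\{F_x(g)\colon x\in[0,1],\ \int g\ge\beta\Big\}.
\]

We first collect some consequences of \eqref{B}. Each value of $r_N-r_M$ is taken on a
set of positive measure, so $\sup|r_N-r_M|=\|r_N-r_M\|_\infty$. Letting $M\to\infty$, we
see that $\rho_N:=\sup|r_N-r|\to0$. By \eqref{Rdiff},
\begin{equation}\label{Fdiff}
\int_{[0,1]}\dd y\,\cR\big(g(y)\mid r_N(x,y)\big)=F_x(g)+o(1)
\qquad\text{uniformly in $x$ and $g$}.
\end{equation}
Moreover, $\int\dd y\,|h^p(x,y)-r(x,y)|\le\rho_N+1/N$ for all $x$. By \eqref{form} and the
bound $[u(x)-u(y)]^2\le2u(x)^2+2u(y)^2$, the norms of $\cL_{h^p}$ and $\cL_r$ differ by at
most $2(\rho_N+1/N)$. Using Proposition~\ref{prop}(i) and $d_i(p)\le\|L(p)\|$, we obtain
\begin{equation}\label{Cr}
\lim_{N\to\infty}\|L(p)\|/N=C_r,\qquad 0<d_r(x)\le C_r\quad\forall\,x\in[0,1].
\end{equation}

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is continuous on $[0,1]$ and equals $\widehat\psi_r$ on $[C_r,1]$. If
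$\cT_r$ is non-negative definite, then $\Phi(C_r)=0$.
\end{lemma}

\begin{proof}
On $[0,1]\times[\eta,1-\eta]$ the function $\cR$ is bounded and uniformly continuous. So
for each $\gamma>0$ there is a $c<\infty$ such that
$|\cR(a\mid b)-\cR(a'\mid b)|\le\gamma+c|a-a'|$ on this set. Let $\beta\le\beta'\le1$. Any
$g$ with $\int g\ge\beta$ can be raised to a $g'\le1$ with $\int g'\ge\beta'$ and
$\|g'-g\|_1\le\beta'-\beta$. Hence
$0\le\Phi(\beta')-\Phi(\beta)\le\gamma+c(\beta'-\beta)$, which proves continuity.

Let $\beta\in[C_r,1)$, fix $x$, and write $\widehat g=\widehat r_\beta(x,\cdot)$ and
$\theta=\theta(x,\beta)$. Then $\theta\ge0$, because $d_r(x)\le\beta$. The difference
$\cR(a\mid r(x,y))-\cR(a\mid\widehat g(y))$ is affine in $a$ with slope $\theta$. So, for
$\int g\ge\beta$,
\[
F_x(g)=F_x(\widehat g)+\theta\int(g-\widehat g)
+\int_{[0,1]}\dd y\,\cR\big(g(y)\mid\widehat g(y)\big)\ge F_x(\widehat g).
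\]
Thus $\Phi(\beta)=\widehat\psi_r(\beta)$. The same is true for $\beta=1$, where the
constraint forces $g=1$ a.e.

Finally, the choice $g=r(x,\cdot)$ shows that $\Phi(d_r(x))=0$ for all $x$. If $\cT_r$ is
non-negative definite, then $\langle u,\cL_ru\rangle\le\int d_ru^2$, so $C_r=\sup_xd_r(x)$
by \eqref{Cr}. By continuity, $\Phi(C_r)=0$.
\end{proof}

\subsection{Comparison with the largest degree}\label{ss:degree}

\begin{lemma}\label{lem:degree}
For every adjacency matrix $A$ and every $\eps>0$,
\[
\lambda_N\le\max\Big\{\max_id_i(A),\ \|L(p)\|+\eps N\Big\}
+\Big(1+\frac2\eps\Big)\|A-p\|.
\]
\end{lemma}

\begin{proof}
Let $X=A-p$ and $S=\{i\colon d_i(X)>\eps N\}$. Then
$|S|\eps^2N^2\le\|X\mathbf1\|_2^2\le N\|X\|^2$. Let $p'$ be the matrix obtained from $p$ by
setting the rows and columns in $S$ to zero. Bounding the spectral norm by the
Hilbert-Schmidt norm, we get $\|p-p'\|\le\sqrt{2|S|N}\le2\|X\|/\eps$. Now write
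\[
L(A)=[D(A)-p']-(p-p')-X.
\]
The matrix $D(A)-p'$ is block diagonal with respect to $S$ and $S^c$. On $S$ it is
diagonal with entries $d_i(A)$. On $S^c$ it is a principal submatrix of $L(p)+D(X)$, so
its eigenvalues there are at most $\|L(p)\|+\eps N$.
\end{proof}

\subsection{Upper bound}\label{ss:upupper}

If $\beta=C_r$ and $\cT_r$ is non-negative definite, then $\widehat\psi_r(\beta)=0$ and
there is nothing to prove. So let $\beta\in(C_r,1]$ and $0<\eps<\frac12(\beta-C_r)$, and
put $\beta'=\beta-\eps$. By \eqref{Cr}, $\|L(p)\|+\eps N<\beta'N$ for large $N$.
Lemma~\ref{lem:degree} and \eqref{concA} give, with $\kappa=\eps^2/(2+\eps)$,
\[
\PP_p(\lambda_N\ge\beta N)\le\sum_{i=1}^N\PP_p\big(d_i(A)\ge\beta'N\big)
+4^N\ee^{-\kappa^4N^2}.
\]
Apply Lemma~\ref{lem:entropy}(i) to the $N-1$ pairs that contain $i$ and to the event
$\{d_i(A)\ge\beta'N\}$, which is non-empty for large $N$. We get $(q_j)_{j\ne i}$ with
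$\sum_{j\ne i}q_j\ge\beta'N$. Pick $x\in B_i$. Let $g=q_j$ on $B_j$ for $j\ne i$, and let
$g=r_N(x,x)$ on $B_i$. Then $\int g\ge\beta'$, and by \eqref{Fdiff},
\[
-\log\PP_p\big(d_i(A)\ge\beta'N\big)\ge\sum_{j\ne i}\cR(q_j\mid p_{ij})
=N[F_x(g)+o(1)]\ge N[\Phi(\beta')+o(1)],
\]
uniformly in $i$. Hence
$\limsup_{N\to\infty}N^{-1}\log\PP_p(\lambda_N\ge\beta N)\le-\Phi(\beta-\eps)$. Let
$\eps\downarrow0$ and use Lemma~\ref{lem:Phi}.

\subsection{Lower bound}\label{ss:uplower}

Let $\beta\in[C_r,1]$. Take $\beta'\in(\beta,1)$ if $\beta<1$, and $\beta'=1$ if
$\beta=1$. Fix $x$ and $g$ with $\int g\ge\beta'$. Let $i=i(N)$ be such that $x\in B_i$,
and let $E=\{d_i(A)\ge\beta N-1\}$.

A star with $d\ge1$ leaves has Laplacian eigenvalue $d+1$, with eigenvector
$(d,-1,\dots,-1)$, and adding edges can only increase the form
$\langle u,L(A)u\rangle$. This gives the well-known bound $\lambda_N\ge d_i(A)+1$ for
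$d_i(A)\ge1$ (see \cite{GM}). Since $\beta>0$, we have $E\subset\{\lambda_N\ge\beta N\}$
for large $N$.

Give the pairs $\{i,j\}$, $j\ne i$, the probabilities $q_j=N\int_{B_j}g$. Under $\PP_q$ the
degree $d_i(A)$ has mean at least $\beta'N-1$ and variance at most $N$. So $\PP_q(E)\to1$:
for $\beta<1$ by Chebyshev's inequality, and for $\beta=1$ because all $q_j$ equal $1$. By
Jensen's inequality on each $B_j$ and by \eqref{Fdiff},
$\sum_{j\ne i}\cR(q_j\mid p_{ij})\le N[F_x(g)+o(1)]$. Lemma~\ref{lem:entropy}(ii) gives
\[
\liminf_{N\to\infty}N^{-1}\log\PP_p(\lambda_N\ge\beta N)\ge-F_x(g).
\]
Optimising over $x$ and $g$ turns the right-hand side into $-\Phi(\beta')$. Let
$\beta'\downarrow\beta$ if $\beta<1$, and use Lemma~\ref{lem:Phi}. This completes the
proof of Theorem~\ref{thm:up}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
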